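\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\wW}{\widetilde W}
\newcommand{\hW}{\widehat W}
\newcommand{\pf}{\noindent{\sl Proof.} }

\title{\bf Anomalous self-similar extinction for the fractional fast diffusion equation in $\ren$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how nonnegative solutions of $u_t+(-\Delta)^s(u^m)=0$ in $\ren$ vanish, for $0<s<1$ and every $m$ between the Sobolev exponent $m_s=(N-2s)/(N+2s)$ and the critical exponent $m_c=(N-2s)/N$. We prove that there is exactly one similarity exponent for which a self-similar extinction solution with fast decay exists, and that its profile is unique up to scaling. No conservation law determines this exponent.

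We then show that every bounded solution with fast decay converges to such a self-similar solution, uniformly in relative error, as the extinction time is approached. No symmetry or monotonicity is assumed. The proof combines barriers in self-similar variables with a measure of the crossings between two solutions, which the long-range kernel improves strictly.
\end{abstract}

\section{Introduction. The problem}

This paper deals with the extinction of solutions of the {\sl fractional fast diffusion equation}
\begin{equation}\label{ffde}
\partial_tu+(-\Delta)^s(u^m)=0,\qquad x\in\ren,\ t>0,
\end{equation}
where $0<s<1$, $N>2s$ and $0<m<1$. Two exponents organize its theory,
$$
m_c=\frac{N-2s}{N},\qquad m_s=\frac{N-2s}{N+2s}.
$$
For $m>m_c$ mass is conserved, and the Barenblatt solutions describe the long-time behaviour \cite{V14}. For $m<m_c$ a bounded and integrable solution vanishes identically at a finite time $T$, see \cite{PQRV}. The basic asymptotic problem is to find the rate and the shape with which it does so. The natural candidates are
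\begin{equation}\label{sss}
U(x,t)=(T-t)^{\alpha}f\big(x\,(T-t)^{\beta}\big),\qquad (1-m)\alpha=1+2s\beta .
\end{equation}
Since mass is lost, nothing fixes $\beta$ in advance. It has to be found together with $f$, and is called an {\sl anomalous exponent}.

Let us recall what happens for the standard equation, $s=1$. The anomalous solutions were found formally by King \cite{King} and constructed by Peletier and Zhang \cite{PZ} through a phase-plane analysis. Galaktionov and Peletier \cite{GP} proved convergence for radial solutions. Del Pino and S\'aez \cite{dPS} treated non-radial solutions for $m=m_s$, where $\beta=0$ and the equation is the Yamabe flow. An account is given in \cite[Chapter 7]{Vbook}.

Much less is known for $0<s<1$. The closest result is due to Jin and Xiong \cite{JX}, who settled the conformally invariant case $m=m_s$, in which the profile is explicit. For other $m<m_c$ there are estimates of the extinction time and explicit singular solutions \cite{BV,VV}, and a recent theory of uniqueness and smoothing in Lebesgue spaces \cite{BPQ}. To our knowledge, even the existence of an anomalous exponent was open for every $m\ne m_s$. The phase plane and Sturm's theorem on intersections are not available. The oscillation theory of \cite{FLS} does not apply either, since the linearized problem is not self-adjoint when $\beta\ne0$.

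We solve the problem in the whole range
\begin{equation}\label{range}
m_s<m<m_c,
\end{equation}
which is assumed from now on. The initial data satisfy
\begin{equation}\label{data}
u_0\in L^1(\ren),\qquad 0\le u_0(x)\le C(1+|x|)^{-N},\qquad u_0\not\equiv0 .
\end{equation}
This includes all nonnegative bounded data with compact support. The range $0<m<m_s$ remains open, see Section \ref{sec.comm}.

\subsection{Outline of the paper and main results}

We put
$$
q=\frac1m,\qquad n=N-2s,\qquad \gamma=\frac{2sm}{1-m},\qquad \nu=qn-N .
$$
Condition \eqref{range} means that $0<\nu<2s$, and it implies $0<\gamma<n$.

\medskip
\noindent{\bf The self-similar solution.} Our first result identifies the anomalous exponent.

\begin{theorem}\label{thm.sss}
There is exactly one $\beta\in\re$ for which \eqref{ffde} has a solution of the form \eqref{sss} with a profile $f$ in the class \eqref{data}. It is positive, and
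\begin{equation}\label{beta}
\nu\le\frac1\beta\le\frac{2(1-m)(n+\nu)}{2s-\nu}-2sm .
\end{equation}
The profile is unique up to the scaling $f_\rho(y)=\rho^{2s/(1-m)}f(\rho y)$, $\rho>0$. It is smooth, positive, radial and nonincreasing, and $|y|^{(N-2s)/m}f(y)$ has a finite positive limit as $|y|\to\infty$.
\end{theorem}

\noindent{\bf Asymptotics.} Let $U_\rho$ be the solution \eqref{sss} with profile $f_\rho$.

\begin{theorem}\label{thm.ab}
Let $u$ be the solution of \eqref{ffde} with data \eqref{data}, and let $T$ be its extinction time. There is $\rho>0$ such that
$$
\lim_{t\to T}\ \sup_{x\in\ren}\left|\frac{u(x,t)}{U_\rho(x,t)}-1\right|=0 .
$$
\end{theorem}

In particular, $\|u(t)\|_\infty\sim c_1(T-t)^\alpha$ and $\|u(t)\|_1\sim c_2(T-t)^{\alpha-N\beta}$. The solution spreads over distances of order $(T-t)^{-\beta}$ while it vanishes.

\medskip
\noindent{\bf The method.} The plan comes from V\'azquez's work \cite{V21} on the fractional $p$-Laplacian flow. There, barriers in self-similar variables give compactness, and the long range of the kernel makes the $L^1$ distance between two crossing solutions decrease strictly. This strictness gives self-similarity when an orbit is compared with its own translates, and it also gives uniqueness and attraction.

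The $L^1$ distance is of no use for us, since the rescaling expands it. We look instead at the way in which the Riesz potential of one solution crosses {\sl all} the time slices of another. The strictness is now provided by Lemma \ref{lem.strict}.

Section \ref{sec.basic} contains the basic theory, and Section \ref{sec.rad} shows that every solution becomes almost radial. In Sections \ref{sec.barr} and \ref{sec.anc} we build a reference solution. Section \ref{sec.cross} contains the main estimate. It gives two-sided bounds in Section \ref{sec.ghp} and convergence in Section \ref{sec.ab}. Both theorems are proved in Section \ref{sec.sss}.

Several other ideas are borrowed. Comparison of steepness goes back to \cite{KPP}. Paying for an error with a small shift, and the resulting squeezing argument, come from the theory of fronts \cite{FM,Chen}. So does the counter-propagation argument of Section \ref{sec.barr}, cf.\ \cite{FZ}. Reflection in spheres was used for the Yamabe flow in \cite{Ye,dPS,JX}. We use the pointwise form of \cite{CLZ}, together with a modulus of continuity argument in the spirit of \cite{KNV}.

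\medskip
\noindent{\sc Notations.} We write $L=(-\Delta)^s$, $I=L^{-1}$ for the Riesz potential, and $r=|x|$. The sign $\approx$ means that the quotient of the two sides lies between positive constants, and $\sim$ means that it tends to 1.

\section{Basic theory}\label{sec.basic}

\subsection{Known results}

We always put $v=u^m$. We take two facts from the literature.

\smallskip
\noindent (A) {\sl The semigroup} \cite{PQRV}. For $0\le u_0\in L^1\cap L^\infty$ there is a unique weak solution $u\in C([0,\infty):L^1(\ren))$, and $0\le u\le\|u_0\|_\infty$. It is the limit of the implicit time discretization, which preserves order. The function $t^{-1/(1-m)}u(x,t)$ is nonincreasing in $t$. For $m<m_c$ the extinction time $T$ is finite.

\smallskip
\noindent (B) {\sl Interior regularity.} Let $v\ge0$ solve $\partial_tv^q+Lv=g$ in a cylinder. Assume that $v$, $1/v$ and all space derivatives of $g$ are bounded there, and that $\int v(1+|x|)^{-N-2s}dx$ is bounded in time. Then $v$ is continuous, and all its space derivatives are bounded, in terms of these bounds, on any smaller cylinder with the same top. For $g=0$ the solution is classical.

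For the last assertion see \cite{VPQR}. The estimates are the H\"older estimate \cite{CD} and the Schauder estimate \cite{MP} for $\partial_t+mv^{1-q}L$, localized and iterated as in \cite{BFR}.

\subsection{The dual equation}

Let $W=Iu$. The function $W(t_1)-W(t_2)-\int_{t_1}^{t_2}v\,dt$ is bounded, $s$-harmonic and belongs to some $L^p$ with $p<\infty$, so it vanishes. Hence
\begin{equation}\label{dual}
W_t=-v=-(LW)^m,\qquad W(x,t)=\int_t^Tv(x,t')\,dt' .
\end{equation}
The time monotonicity in (A) gives, for $0<t'<t<t''\le T$,
\begin{equation}\label{bc}
\Big(\frac t{t''}\Big)^{\frac m{1-m}}\frac{W(t)-W(t'')}{t''-t}\le v(t)\le\Big(\frac t{t'}\Big)^{\frac m{1-m}}\frac{W(t')-W(t)}{t-t'} .
\end{equation}
By \eqref{data} we have $W(t)\le W(0)\le C(1+r)^{-n}$. A potential of a nontrivial function $u(t)\ge0$ is at least $c(1+r)^{-n}$. Therefore
\begin{equation}\label{tame}
v(x,t)\approx(1+r)^{-n}
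\end{equation}
on compact subintervals of $(0,T)$, and the solution is classical there.

For $0<k<N$ and $r>0$ we have the classical formula
\begin{equation}\label{psi}
Lr^{-k}=\Psi(k)r^{-k-2s},\qquad \Psi(k)=4^s\,\frac{\Gamma(\frac k2+s)\,\Gamma(\frac{N-k}2)}{\Gamma(\frac k2)\,\Gamma(\frac{n-k}2)} .
\end{equation}
Thus $\Psi>0$ on $(0,n)$, and $L$ annihilates $1$ and $r^{-n}$ away from the origin. We also get the singular solution of \eqref{dual}
$$
W_\infty=C_\infty(T-t)^{1/(1-m)}r^{-\gamma},\qquad C_\infty^{1-m}=(1-m)\Psi(\gamma)^m .
$$
When the extinction time is moved to $t=0$, equation \eqref{dual} is invariant under the commuting transformations
\begin{equation}\label{scal}
W\mapsto\tau^{-1/(1-m)}\rho^{\gamma}\,W(\rho x,\tau t),\qquad \rho,\tau>0 .
\end{equation}
We single out $W^A(x,t)=A\,W(x,A^{m-1}t)$, $A>0$.

\begin{lemma}[Comparison]\label{lem.comp}
Let $W_1,W_2$ be a classical subsolution and supersolution of \eqref{dual} for $x\ne0$, $t_1<t\le t_2$, continuous up to $t_1$. Assume that $(W_1-W_2)_+$ is bounded, tends to $0$ uniformly as $r\to\infty$, and vanishes at $t_1$. Then $W_1\le W_2$.
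\end{lemma}

\pf Otherwise $W_2+\eta(1+r^{-n}+t-t_1)$ touches $W_1$ from above at a first time, for some $\eta>0$. At the contact point $LW_2\le LW_1$, so $\partial_t(W_2-W_1)\ge0$. But this derivative is at most $-\eta$. \qed

\medskip
Comparing with singular solutions that vanish before $T$, we get
\begin{equation}\label{sup}
\sup_x\,W(x,t)/W_\infty(x,t)\ge1\qquad\mbox{for all } t<T .
\end{equation}

\subsection{Estimates and compactness}

Let $M(t)=\lim_{r\to\infty}r^nW$, a fixed multiple of the mass. Put $\chi=\log(r^nW/M)$ and $\varkappa=\frac14\min\{\nu,\frac12\}$.

\begin{lemma}\label{lem.est}
Assume \eqref{tame} on a time interval. Away from its left endpoint we have, with constants controlled by those in \eqref{tame},
$$
|\nabla^jv|+|\nabla^jW|\le C_j(1+r)^{-n-j},\qquad |\chi|+r|\nabla\chi|\le Cr^{-2\varkappa}\quad\mbox{for } r\ge1 .
$$
A sequence of solutions that satisfies \eqref{tame} uniformly has a subsequence converging to a solution. The convergence holds locally with all space derivatives, and for $W$ it is uniform in relative error.
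\end{lemma}

\pf We apply (B) to $v$ near the origin, and to the solutions $\rho^nv(\rho x,t_0+\rho^{-\nu}t)$, $\rho\ge1$, near the unit sphere. This gives the bounds for $v$, and so $|\nabla^ju|\le C_j(1+r)^{-N-\nu-j}$. Splitting the convolution $W=Iu$ into a part near $x$ and the rest, we get the bounds for $W$ and $\chi=O(r^{-4\varkappa})$. Interpolation with $\nabla^2\chi=O(r^{-2})$ bounds $\nabla\chi$. Compactness follows from these bounds and from $v_t=-mv^{1-q}Lv$. \qed

\subsection{A strict inequality at contact points}

For radial functions, $Lg(r)=P.V.\int_0^\infty(g(r)-g(\rho))K(r,\rho)\,d\rho$, where
$$
K(r,\rho)=\rho^{N-1}\max\{r,\rho\}^{-N-2s}\,\kappa\big(|\log(r/\rho)|\big).
$$
Up to a constant, $\kappa(d)$ is the mean of $|x-e_1|^{-N-2s}$ over the sphere $|x|=e^{-d}$. This integrand is strictly subharmonic, so $\kappa'<0$. Moreover, $\kappa(\infty)>0$, and $\kappa(d)\sim c\,d^{-1-2s}$ as $d\to0$.

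Let $u>0$ be smooth and radial, and assume that
\begin{equation}\label{slope}
0\le p:=-rv_r/v\le n .
\end{equation}
Then $u$ is nonincreasing and, since $qn<N+2s$, the function $r^{N+2s}u$ is increasing. Hence the kernel $J(r,\rho)=K(r,\rho)/u(r)$ satisfies
\begin{equation}\label{J}
\partial_rJ>0\quad\mbox{for } r<\rho,\qquad \partial_rJ<0\quad\mbox{for } r>\rho .
\end{equation}

\begin{lemma}\label{lem.strict}
Assume \eqref{slope}. Let $g$ be radial and smooth for $r>0$, with $|g|\le C(1+r^{-n})$. Suppose that $(r-r_0)g(r)\ge0$ and $g'(r_0)=0$ for some $r_0>0$. Then $(Lg/u)'(r_0)<0$, unless $g\equiv0$.
\end{lemma}

\pf The sign condition forces $g=O(|r-r_0|^3)$. The part of $g$ cut off within distance $\delta$ of the sphere $r=r_0$ therefore tends to zero in $C^k$ for every real $k<3$ as $\delta\to0$. Since $1+2s<3$, we may differentiate under the integral:
$$
(Lg/u)'(r_0)=-\int_0^\infty g(\rho)\,\partial_rJ(r_0,\rho)\,d\rho .
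$$
Now use \eqref{J}. \qed

\section{Reflection in spheres. Almost radiality}\label{sec.rad}

\begin{proposition}\label{prop.rad}
Let $u$ have data \eqref{data}. There are $C>0$ and $\delta\in(0,1)$ such that, with $\omega(t)=C(T-t)^\delta$,
\begin{equation}\label{rad}
W(x',t)\le e^{\omega(t)}W(x,t),\qquad |x|^nW(x,t)\le e^{\omega(t)}|x'|^nW(x',t)
\end{equation}
whenever $|x|\le|x'|$ and $T/2\le t<T$. For these times we also have
\begin{equation}\label{low}
W(x,t)\ge C^{-1}(T-t)^{1/\delta}(1+r)^{-n}.
\end{equation}
\end{proposition}

\pf (i) {\sl Contact points.} Given a ball $B=B_R(x_0)$, put $\mu(x)=R/|x-x_0|$, $x^*=x_0+\mu^2(x-x_0)$ and $g^*(x)=\mu^ng(x^*)$. We recall the identities $Lg^*(x)=\mu^{N+2s}Lg(x^*)$ and
\begin{equation}\label{inv}
|z-x^*|^2/\mu(x)^2=|z-x|^2+R^{-2}(R^2-|x-x_0|^2)(R^2-|z-x_0|^2).
\end{equation}
We work on $[T/2,t_1]$, with $t_1<T$. Let $\hW=W+\eta$ and $\ve=\ve_1e^{\Lambda t}$, where $\eta,\ve_1>0$ are small and $\Lambda>2\sup v/W$.

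Suppose that at some time $D=e^\ve\hW^*-\hW$ is nonnegative in $B$ and vanishes at $x\in B$. We have $D^*\ge-D$. Reflecting the exterior of $B$ and using \eqref{inv}, we get
$$
LD(x)=-c\int_B\Big(\frac{D(z)}{|x-z|^{N+2s}}+\frac{D^*(z)\mu(z)^{N+2s}}{|x-z^*|^{N+2s}}\Big)dz\le0 .
$$
Thus $u(x)\ge\mu^{N+2s}u(y)$, where $y=x^*$. Since $m(N+2s)-n=m(2s-\nu)>0$, it follows that
\begin{equation}\label{contact}
\partial_t\Big(\log\frac{\hW(x)}{\hW(y)}-\ve\Big)<-\frac{v(x)}{\hW(x)}\big(1-\mu^{-m(2s-\nu)}\big)\le0 .
\end{equation}
For a fixed ball, $D$ is positive near $x_0$ and on $\partial B$, so \eqref{contact} excludes a first zero of $D$. Letting $\ve_1,\eta\to0$, we find that the inequality $W\le W^*$ in $B$ persists in time. Differentiating it on $\partial B$ along the inner normal $e$ gives
\begin{equation}\label{normal}
e\cdot\nabla\log W\le n/(2R).
\end{equation}

(ii) {\sl Growing balls.} Let $R(t)=R_0(T-t)^{-c}$. For any $x\ne y$ there is a ball of radius $R$ with $x\in B$ and $x^*=y$, and then $\mu-1/\mu=|x-y|/R$. We claim that, for small $c$ and $R_0$,
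\begin{equation}\label{mod}
W(x,t)\le\mu^nW(y,t)\qquad\mbox{for all } x,y\in\ren,\ T/2\le t<T .
\end{equation}
At $t=T/2$ this holds for small $R_0$, because $\nabla\log W$ is bounded and $W(x)\le C(1+|x-y|)^nW(y)$.

If \eqref{mod} fails before $t_1$, then for small $\eta,\ve_1$ there is a first time at which $\hW(x)=e^\ve\mu^n\hW(y)$ for some $x\ne y$. The term $\eta$ keeps both points bounded. If $\mu\ge2$, then $\hW(x)\ge2^n\eta$. If $\mu<2$, then $|x-y|\le2R$ and $|\nabla\log W|\ge n/(4R)$ somewhere between $x$ and $y$. Lemma \ref{lem.est} then bounds $|x|$ independently of $\eta$, so $W(x)\ge\eta$ for small $\eta$.

In both cases \eqref{bc} gives $v(x)/\hW(x)\ge c_0/(T-t)$, with $c_0=c_0(N,s,m)$. On the other hand,
$$
-\partial_t\log\mu^n=\frac{nc}{T-t}\,\frac{\mu^2-1}{\mu^2+1}\le\frac{c_0}{T-t}\big(1-\mu^{-m(2s-\nu)}\big)
$$
if $c=c(N,s,m)$ is small. By \eqref{contact}, the quotient $\hW(x)/(e^\ve\mu^n\hW(y))$ has a negative time derivative when it first reaches 1, which is absurd. This proves \eqref{mod}, and so
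\begin{equation}\label{grad}
|\nabla\log W|\le C(T-t)^c .
\end{equation}

(iii) {\sl Distant balls.} Let $d=|x_0|-R$. We claim that $W\le W^*$ in $B$ at $t=T/2$ if $R\ge C_0$ and $C_0R^{1-2\varkappa}\le d\le2R$, with $C_0$ large. Let $x\in B$, $y=x^*$ and $d_x=R-|x-x_0|$.

If $|y|\le|x|/2$, then $W(y)\ge W(x)$ by Lemma \ref{lem.est}. If $|y|\ge|x|/2$, the same lemma gives
$$
|\chi(x)-\chi(y)|\le Cr^{-2\varkappa}\min\{1,|x-y|/r\}\le Cd_x\,r^{-1-2\varkappa}.
$$
Here we used that $r\le4R$, and that $|x-y|\le4d_x$ when $d_x\le R/2$. By \eqref{inv} with $z=0$ we have $\log(\mu|x|/|y|)\ge d\,d_x/r^2$. Hence
$$
\log\frac{W^*(x)}{W(x)}=n\log\frac{\mu|x|}{|y|}+\chi(y)-\chi(x)\ge\frac{d_x}{r^2}\big(nd-Cr^{1-2\varkappa}\big)\ge0 .
$$
By (i), the inequality and \eqref{normal} hold for these balls at all later times.

(iv) {\sl Conclusion.} Let $r=|x|$ be large. We use \eqref{normal} for the ball with centre $x+Re$. We take $R=r^{1+\varkappa}$ when $e=x/r$ or $e\perp x$, and $2R=r-r^{1-\varkappa}$ when $e=-x/r$. All these balls are admissible in (iii). We obtain
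$$
-Cr^{-\varkappa}\le-x\cdot\nabla\log W\le n+Cr^{-\varkappa},\qquad \mathop{\rm osc}_{|x|=r}\log W\le Cr^{-\varkappa}.
$$
For $N=1$ the second bound comes from the first one and from the ball containing $x$ with $R=r^{1+\varkappa}$ and $d=r^{1-\varkappa}$. For this ball $x^*=-x+O(r^{1-\varkappa})$ and $\mu=1+O(r^{-\varkappa})$.

Using these bounds for $r\ge C(T-t)^{-c/2}$, and \eqref{grad} for smaller $r$, we get \eqref{rad}. Finally, \eqref{sup} and $W\le Cr^{-n}$ give a point $x_t$ such that $|x_t|$ and $1/W(x_t,t)$ are at most $C(T-t)^{-C}$. Then \eqref{mod} yields \eqref{low}. \qed

\section{A special solution. Barriers and tail behaviour}\label{sec.barr}

In this section $u$ is the radial solution with $v_0=(1+r^2)^{-n/2}$. Since $Lv_0$ is a positive multiple of $(1+r^2)^{-(N+2s)/2}$, each step of the implicit scheme lowers the solution, and $v_t\le0$. So \eqref{tame} holds down to $t=0$. The same is true of Lemma \ref{lem.est}: extend $v$ by $v_0$ for $t<0$ and use (B) with $g=Lv_0$ for $t<0$. We put
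$$
\sigma=-\frac{rW_r}{W},\qquad h=\frac Wv,\qquad k_-=n+\nu,\qquad k_+=\frac{2(n+\nu)}{2s-\nu}.
$$

\subsection{Monotonicity properties}

\begin{lemma}\label{lem.p}
Inequality \eqref{slope} holds for $0\le t<T$. For each $t_1<T$, the function $p$ has a positive lower bound on $\{r\ge1,\ t\le t_1\}$.
\end{lemma}

\pf Let $\widehat L$ be the operator $(-\Delta)^s$ acting on radial functions in $\re^{N+2}$. We have
$$
\widehat L(v_r/r)=(Lv)_r/r,\qquad \widehat L(rv_r+nv)=(r\partial_r+N+2s)Lv .
$$
For $v=r^{-k}$ with $0<{\rm Re}\,k<n$ this follows from \eqref{psi}, and our $v$ is a Mellin superposition of such powers. Hence $y_1=-v_r/r$ and $y_2=rv_r+nv$ satisfy
$$
\partial_t(qv^{q-1}y_1)+\widehat Ly_1=0,\qquad \partial_t(qv^{q-1}y_2)+\widehat Ly_2=-(2s-\nu)u_t\ge0 .
$$
Both are positive at $t=0$. The weight $\zeta=(1+r^2)^{-(n+2)/2}$ has $\widehat L\zeta\ge0$. By Kato's inequality, $\int_{\re^{N+2}}v^{q-1}(y_i)_-\,\zeta$ is nonincreasing; the integrals converge by Lemma \ref{lem.est}. So $y_1,y_2\ge0$, which is \eqref{slope}.

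For $\rho\ge1$ and $t\le t_1$, the function $y(r)=\rho^{n+2}y_1(\rho r,t)\ge0$ is bounded in $C^2$ near $r=1$, and $y(1)\approx p(\rho,t)$. By \eqref{tame}, $\int_2^Ry\,r\,dr\ge c$ for a fixed large $R$. Thus
$$
\widehat Ly(1)\le C\big(y(1)\delta^{-2s}+\delta^{2-2s}\big)-c\qquad\mbox{for } 0<\delta<1/2 .
$$
So $v^{q-1}y_1$ increases in time at the point $\rho$ whenever $p(\rho,t)$ is below a fixed small number. Since $\rho^{N+\nu+2}v^{q-1}y_1\approx p$ and $p(\rho,0)\ge n/2$, the lower bound follows. \qed

\medskip
By \eqref{dual} and \eqref{slope}, we have $0\le\sigma\le n$.

\begin{lemma}\label{lem.k}
For $r>0$ and $0<t<T$ we have $h_r>0$ and
\begin{equation}\label{kk}
(k_--\sigma)\,h_r\le h\,\sigma_r\le(k_+-\sigma)\,h_r .
\end{equation}
\end{lemma}

\pf Inequalities \eqref{kk} say that $H_\pm=\pm(k_\pm-\sigma)h$ are nondecreasing in $r$.

(i) {\sl Initial time.} The potential of $u_0=(1+r^2)^{-(N+\nu)/2}$ is a positive multiple of ${}_2F_1(\frac{n+\nu}2,\frac n2;\frac N2;-r^2)$, see \cite{DKK}. Put $z=r^2/(1+r^2)$ and $b=s-\nu/2\in(0,1)$. By Pfaff's transformation,
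$$
h=c\;{}_2F_1\big(b,\tfrac n2;\tfrac N2;z\big)=\sum_{j\ge0}a_jz^j,\qquad \frac{a_j}{a_{j-1}}=\frac{(b+j-1)(n/2+j-1)}{j\,(N/2+j-1)}>0 .
$$
Therefore
$$
\sigma h=nzh-2z(1-z)h_z=\sum_{j\ge1}\frac{(n+\nu)\,j}{j-1+b}\,a_jz^j .
$$
The factors in the last sum lie in $[k_-,k_+]$. So $H_\pm$ are nondecreasing at $t=0$.

(ii) {\sl Contact points.} Let $\phi$ be a linear combination of $W$, $rW_r$ and $1-r^{-n}$. Then $\phi_t+mv^{1-q}L\phi=cv$ for a constant $c$. Hence $H=\phi/v$ satisfies
$$
H_t=c-m\,(L\phi-HLv)/u .
$$
Suppose that $H$ is nondecreasing and not constant at some time, and that $H_r(r_0)=0$. Lemma \ref{lem.strict}, with $g=\phi-H(r_0)v$, gives
\begin{equation}\label{Hrt}
\partial_tH_r(r_0)=-m\,(Lg/u)'(r_0)>0 .
\end{equation}

(iii) Take $H=H_\pm+\eta(1-r^{-n})/v$ with $\eta>0$. Then
$$
rvH_r=rv\,\partial_rH_\pm+\eta\big(p+(n-p)r^{-n}\big),
$$
and the first term is $O((1+r)^{-n})$ for $t\le t_1$. So $H_r>0$ at $t=0$. By Lemma \ref{lem.p}, also $H_r>0$ for small $r$ and for large $r$, uniformly in $t\le t_1$. A first zero of $H_r$ is excluded by \eqref{Hrt}. Letting $\eta\to0$ proves \eqref{kk}.

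It follows that $h_r\ge0$. Moreover, $h$ is not constant, since $\sigma$ is not. A zero of $h_r$ would be a minimum in time, against \eqref{Hrt}. \qed

\subsection{Barrier construction and global bounds}

By \eqref{kk}, $\sigma$ increases strictly from $0$ to $n$. We define the scale $\lambda(t)$ by $\sigma(\lambda(t),t)=\gamma$.

\begin{proposition}\label{prop.gl}
For $T/2\le t<T$,
\begin{equation}\label{gl}
c(T-t)\le h\le T-t,\qquad W\approx(T-t)^{1/(1-m)}\lambda^{-\gamma}(1+r/\lambda)^{-n}.
\end{equation}
\end{proposition}

\pf (i) The bound $h\le T-t$ follows from $v_t\le0$. Let $H=\sup_rh(r,t_0)$. The function $(1-(1-m)(t-t_0)/H)^{1/(1-m)}W(r,t_0)$ is a supersolution, so $H\ge(1-m)(T-t_0)$. Since $(k_--\sigma)h$ is nonincreasing, $\nu H\le k_-h(0,t_0)$. This proves the bounds for $h$.

(ii) {\sl Self-similar variables.} Let $\xi=\log r$, $\tau=-\log(T-t)$ and $w=W/W_\infty$. Then
\begin{equation}\label{weq}
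(1-m)w_\tau=w-(w-\cG w)^m,\qquad \cG w(\xi)=P.V.\int_\re\big(w(\xi+z)-w(\xi)\big)j(z)\,dz,
\end{equation}
where $j(z)=K(1,e^z)e^{(1-\gamma)z}/\Psi(\gamma)$ is positive and decays exponentially.

As $\partial_\xi\log w=\gamma-\sigma$, the function $w$ is log-concave in $\xi$, with its maximum at $\log\lambda$. By \eqref{sup}, $\max w\ge1$. Since $u$ is nonincreasing, $W\ge cr^{2s}u=cr^{2s}(W/h)^q$, and so $w\le C$.

Let $\eta_0>0$ be a small number, fixed in (iv). Let $\ell(\tau)$ be the length of the interval $[\xi_-,\xi_+]=\{w\ge1-\eta_0\}$. The main point is to prove that $\ell$ is bounded.

We first note that $\max w\to1$ as $\ell\to\infty$. Otherwise, by log-concavity, $w\ge(1+\ve)^{1/(1-m)}$ on arbitrarily long intervals, with $\ve>0$ fixed. Use scaling to centre such an interval at $\xi=0$ and to have $T-t=1$. Then $W$ lies above the solution
$$
C_\infty(T+\ve-t)^{1/(1-m)}r^{-\gamma}-\eta(1+r^{-n})
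$$
with $\eta$ arbitrarily small. By comparison, $W$ does not vanish at time $T$, a contradiction.

(iii) {\sl A bump function.} Put $\cG_0=\frac m{1-m}\cG$. There are constants $c_0\in\re$ and $V_0>0$ with $\cG_0\xi=-c_0$ and $\cG_0\xi^2=-2c_0\xi+V_0$. Let $\psi=\ell_0^2-\xi^2$ and $\varphi=\psi_+^3$. On $[-\ell_0,\ell_0]$ we have
$$
\cG_0\varphi+c_0\varphi'=-3V_0\psi^2+E,
$$
where $E>0$ is the integral of the convexity remainder of the function $\psi\mapsto\psi_+^3$. For $|\xi|\ge\ell_0/2$, the jumps of length between 1 and 2 towards the origin give $E\ge c\ell_0^2\psi$.

Fix $\ell_0$ large. Then $E>3V_0\psi^2$ where $\psi\le6V_0$, and $\varphi/2\ge3V_0\psi^2$ elsewhere. We normalize $\varphi(0)=1$. By continuity there is $c_1>0$ such that
\begin{equation}\label{bump}
\cG_0\varphi+c\varphi'+\varphi/2\ge c_1\quad\mbox{on } [-\ell_0,\ell_0],\quad\mbox{for } c=c_0\pm c_1 .
\end{equation}

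(iv) {\sl The barrier.} We count $\tau$ from an arbitrary moment and put $\tau_1=2+\ell_0/c_1$. For $0\le\tau\le\tau_1$ let
$$
\overline w=1+\ve-\eta\,\varphi(\xi-\xi_0-c\tau),\qquad \eta=\eta_02^{\tau/\tau_1},\qquad \ve=\tfrac12\eta_0e^{(\tau-\tau_1)/(1-m)} .
$$
On the support of the bump, the residual $(1-m)\overline w_\tau-\overline w+(\overline w-\cG\overline w)^m$ equals
$$
(1-m)\big[\ve'-\ve+(\eta-\eta')\varphi+\eta c\varphi'+\eta\,\cG_0\varphi\big]+O(\eta_0^2).
$$
By \eqref{bump}, this is positive if $\eta_0$ is small, and we fix such an $\eta_0$. Off the support $\cG\varphi\ge0$, and the residual is at least $(1-m)\ve'-\ve=0$. So $\overline w$ is a supersolution of \eqref{weq}.

By (ii), there is $\ell_1$ such that $\ell(0)\ge\ell_1$ implies $w\le1+\ve(0)$ at $\tau=0$. In that case we use the barriers with $\xi_0\le\xi_--\ell_0$ and $c=c_0+c_1$, and those with $\xi_0\ge\xi_++\ell_0$ and $c=c_0-c_1$. All of them start above $w$. At time $\tau_1$ they are below $1-\eta_0$ at the centre of the bump. Hence
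$$
\ell(\tau_1)\le\ell(0)+2\ell_0-2c_1\tau_1\le\ell(0).
$$
For any value of $\ell(0)$, log-concavity gives $w\le Ce^{-\eta_0|\xi-\log\lambda|/\ell(0)}$ at $\tau=0$. Since $(1-m)w_\tau\le w$, we get $\ell(\tau)\le C\ell(0)$ for $0\le\tau\le\tau_1$. These two facts show that $\ell$ is bounded.

(v) {\sl Tails.} Rescale so that $\lambda=1$ and $T-t=1$. We have shown that $W\le Cr^{-k}$ for all $k$ close to $\gamma$. Since $u\le CW^q$, formula \eqref{psi} turns this bound into $W\le Cr^{-k'}$ with $k'-\gamma=q(k-\gamma)$, as long as $0<k'<n$. After finitely many steps on each side of $\gamma$ we get $u\le C\min\{r^{-2s+\ve},r^{-N-\ve}\}$ for some $\ve>0$. Hence $W\le C(1+r)^{-n}$. The lower bound follows from $W(1)\ge C_\infty$ and $0\le\sigma\le n$. \qed

\section{Ancient solutions}\label{sec.anc}

From now on every extinction time is moved to $t=0$. Let $\cE$ be the set of radial solutions $W=Iu$ of \eqref{dual} on $(-\infty,0)$, classical and smooth in $x$, that satisfy \eqref{slope}, \eqref{kk} and \eqref{gl}. In \eqref{gl} we keep the same constants, put $T=0$, and require $\sigma(\lambda(t),t)=\gamma$. This class is invariant under \eqref{scal}.

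The end of the proof of Lemma \ref{lem.k} shows that $h_r>0$ and $\sigma_r>0$ in $\cE$. Since $\sigma_t=-rh_r/h^2$, we deduce from \eqref{kk} that
\begin{equation}\label{lam}
\lambda'/\lambda=\big(h_r/(h^2\sigma_r)\big)(\lambda,t)\approx1/|t| .
\end{equation}
This also holds for the special solution. By Lemma \ref{lem.est}, the set $\{W\in\cE:\lambda(-1)=1\}$ is compact. It is not empty: it contains the limit points, as $t\to0$, of the special solution rescaled by \eqref{scal} with $\tau=|t|$ and $\rho=\lambda(t)$.

Given $W_*\in\cE$, we call $F(r,\theta)=W_*(r,-e^\theta)$, $\theta\in\re$, its {\sl leaves}. We write
$$
\lambda=\lambda(-e^\theta),\qquad y=r/\lambda,\qquad b=\partial_\theta\log F=|t|/h .
$$
The following properties hold uniformly in $\cE$.

\smallskip
\noindent (E1) $-d\log\lambda/d\theta\approx1$ and $LF\approx\lambda^{-2s}(1+y)^{-2s-\nu}F$.

\smallskip
\noindent (E2) $F$ is nonincreasing and $r^nF$ is nondecreasing in $r$. Moreover, $F(r,\theta)/F(0,\theta)\to1$ as $y\to0$, and $r^nF/M\to1$ as $y\to\infty$.

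\smallskip
\noindent (E3) $1\le b\le C$, and $-rb_r$ has a positive lower bound when $y$ lies in a compact subset of $(0,\infty)$. The function $b$ extends continuously to $[0,\infty]\times\re$.

\smallskip
They follow from \eqref{gl}, \eqref{lam}, Lemma \ref{lem.est} and compactness. For the last assertion we use that $h$ increases, $(k_--\sigma)h$ does not increase, and $\sigma\to n$ uniformly as $y\to\infty$.

\section{Control of crossings}\label{sec.cross}

In Sections \ref{sec.cross} to \ref{sec.ab} we fix $W_*\in\cE$ and the potential $W$ of a solution with data \eqref{data}. We only use times for which Proposition \ref{prop.rad} applies. Let
$$
\Phi(r,\theta)=C_1e^{\theta/(1-m)}\lambda^{-\gamma}\Phi_0(y),\qquad \Phi_0=I\big[r^{-s}(1+r)^{s-N-\nu/2}\big].
$$
We have $\Phi_0\approx(1+r)^{-n}$ and $|r\Phi_0'|\le C\Phi_0$. We fix $C_1$ so large that
$$
F\le\Phi\le CF,\qquad |\partial_\theta\Phi|\le CF,\qquad V:=L\Phi/LF\ge1 .
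$$
By (E1), $V\to\infty$ uniformly as $y\to0$ and as $y\to\infty$.

Given $C^1$ functions $a(\theta)$ and $\ve(\theta)>0$, put
$$
G=e^aF,\qquad G_\pm=e^a(F\pm\ve\Phi).
$$
A {\sl crossing} at time $t$ is a triple $(x,x',\theta)$ such that
$$
W(x,t)>G_+(|x|,\theta),\qquad W(x',t)<G_-(|x'|,\theta).
$$
It is of type $+$ if $|x|\le|x'|$, and of type $-$ if $|x|\ge|x'|$.

\begin{proposition}\label{prop.cross}
There are $\Lambda,\ve_0>0$, depending only on $N,s,m$ and with $\Lambda\ve_0\le1/4$, such that the following holds. Fix a sign $\pm$, and let
$$
0<\ve\le\ve_0,\qquad |\ve'|\le\ve,\qquad a'=\pm\Lambda\ve .
$$
Assume that, for $t_1\le t<0$,
\begin{equation}\label{act}
\omega(t)\le\ve(\theta)\quad\mbox{whenever } W(x,t)\le G(|x|,\theta)\mbox{ for some } x .
\end{equation}
If there is no crossing of type $\pm$ at time $t_1$, there is none at any later time.
\end{proposition}

\pf We require $\Lambda\ve_0\le1/4$, so that the constants $C$ below do not depend on $\Lambda$. For small $\ve_0$,
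\begin{equation}\label{Gth}
\partial_\theta G_\pm=(b+a'+O(\ve))\,G\ge G/2 .
\end{equation}

(i) {\sl First contact.} Suppose that a crossing appears. Replace $G_\pm$ by $G_\pm\pm\eta(1+r^{-n})$, with $\eta>0$ so small that the crossing remains. This changes neither $LG_\pm$ nor $\partial_\theta G_\pm$. The non-strict inequalities $W(x)\ge G_+$ and $W(x')\le G_-$ now confine $|x|$ and $|x'|$ to a compact subset of $(0,\infty)$, and $\theta$ to a bounded set. So there is a first time $t>t_1$ at which they hold for a triple of the given type.

At this time both are equalities. Otherwise we could move $\theta$ to make both strict, and then go back in time. Put $r=|x|$ and $r'=|x'|$. For the same reason, the functions
$$
P(\rho)=G_+(\rho,\theta)-\max_{|z|=\rho}W(z,t),\qquad Q(\rho)=e^\ve\Big(\min_{|z|=\rho}W(z,t)-G_-(\rho,\theta)\Big)
$$
satisfy $P\ge0$ where $\pm(r'-\rho)\ge0$, and $Q\ge0$ where $\pm(\rho-r)\ge0$.

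We have $G_+\ge(1+\ve)G$ and $e^\ve G_-\le G$. Together with \eqref{rad} and \eqref{act}, this gives
\begin{equation}\label{PQ}
P+Q\ge\ve G,\qquad -Q\le\min\{P,G\}\qquad\mbox{for all }\rho>0 .
\end{equation}
Since $P(r)=Q(r')=0$, it follows that $r\ne r'$.

(ii) {\sl The time derivative.} Keep $x,x'$ fixed, and define $\theta_\pm$ for nearby times by $W(x)=G_+(r,\theta_+)$ and $W(x')=G_-(r',\theta_-)$. Before the contact $\theta_->\theta_+$. Therefore
$$
v(x)/\partial_\theta G_+(r)\le v(x')/\partial_\theta G_-(r').
$$
Put $X=u(x)/LG(r)$ and $X'=e^\ve u(x')/LG(r')$. We use $(LG)^m=e^{(m-1)a-\theta}\,bG$ and \eqref{Gth}. The sign of $a'$ is that of $1/b(r')-1/b(r)$, so we obtain
\begin{equation}\label{time}
m\log\frac X{X'}+\frac{\Lambda\ve}2\Big|\frac1{b(r)}-\frac1{b(r')}\Big|\le C\ve .
\end{equation}
In particular, $X-X'\le C_2\ve X'$ for a constant $C_2$.

(iii) {\sl The nonlocal term.} Let $J=K(r,\rho)/LG(r)$ and $J'=K(r',\rho)/LG(r')$. Evaluating $L(G_+-W)$ at $x$ and $L(W-G_-)$ at $x'$, we find
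$$
X\ge1+\ve V(r)+\int_0^\infty PJ\,d\rho,\qquad X'\le1-\ve\big(V(r')-1\big)-\int_0^\infty QJ'\,d\rho .
$$
The points $r,r'$ divide $(0,\infty)$ into three intervals. On the middle one $P,Q\ge0$. On the outer one that ends at $r'$ we have $Q\ge0$ and, by \eqref{J}, $J'\ge J$. So $PJ+QJ'\ge(P+Q)J\ge0$ there.

Let $\Omega$ be the outer interval that ends at $r$. On it $P\ge0$ and $J\ge J'$. Using \eqref{PQ}, we get
\begin{align*}
X-X'&\ge\ve\big(V(r)+V(r')-1\big)+\int_\Omega\big(\ve GJ'+P(J-J')\big)\,d\rho\ \ge0,\\
X'&\le1+\int_\Omega\min\{P,G\}\,J'\,d\rho .
\end{align*}
We insert both bounds into $X-X'\le C_2\ve X'$. With $\Omega_1=\{\rho\in\Omega:J<(1+C_2\ve)J'\}$, the result is
\begin{equation}\label{main}
V(r)+V(r')+\int_\Omega GJ'\,d\rho\le1+C_2+C_2\int_{\Omega_1}GJ'\,d\rho .
\end{equation}

(iv) {\sl Absorbing the last term.} On $\Omega$ we use the variable $d=|\log(\rho/r)|$. Put $\Delta=|\log(r/r')|$ and $\Delta_1=\min\{\Delta,1\}$. Since $LG$ is nonincreasing and $r^{N+2s}LG$ is increasing,
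$$
J/J'\ge\kappa(d)/\kappa(d+\Delta).
$$
For each $R\ge1$, the properties of $\kappa$ show that this quotient is at least $1+c_R>1$ when $d\le R\Delta_1$. Hence $\Omega_1\subset\{d>R\Delta_1\}$ if $\ve_0$ is small in terms of $R$.

In the variable $d$, the measure $GJ'\,d\rho$ has density $\varpi(d)e^{-2sd}\kappa(d+\Delta)$. Here $\varpi$ is a multiple of $\rho^nG$ for type $+$ and of $G$ for type $-$. By (E2) it is nonincreasing in $d$. Thus
$$
\int_{\Omega_1}GJ'\,d\rho\le C\varpi(\Delta_1)(R\Delta_1)^{-2s},\qquad \int_\Omega GJ'\,d\rho\ge c\,\varpi(\Delta_1)\Delta_1^{-2s}.
$$
For a fixed large $R$, \eqref{main} becomes
$$
V(r)+V(r')+c\,\varpi(\Delta_1)\Delta_1^{-2s}\le1+C_2 .
$$

(v) It follows that $r/\lambda$ and $r'/\lambda$ lie in a fixed compact subset of $(0,\infty)$. Then $\varpi(\Delta_1)\approx1$ by (E1), and so $\Delta\ge c$. By (E3), $|1/b(r)-1/b(r')|\ge c$. Since $X\ge X'$, this contradicts \eqref{time} if $\Lambda$ is large. We fix $\Lambda$ first and then $\ve_0$. \qed

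\section{Two-sided global bounds}\label{sec.ghp}

\begin{theorem}\label{thm.ghp}
We have $W\approx W_*$ and $v\approx W_*/|t|$, uniformly in $x\in\ren$, as $t\to0$.
\end{theorem}

\pf (i) {\sl No initial crossing.} Fix $t_1$ with $\omega(t_1)\le\ve_0$, and fix a sign. Take first $\ve\equiv\ve_0$ and $a=\pm(\Lambda\ve_0\theta-a_0)$. We claim that there is no crossing of type $\pm$ at $t_1$ if $a_0$ is large. At a crossing, the quotient $Z=W/G$ satisfies
\begin{equation}\label{Z}
Z(x)>e^{2\ve_0}Z(x').
\end{equation}

For type $+$, the inequality $W(x')<G$ forces $\theta\to\infty$ as $a_0\to\infty$, and so $\lambda\to0$. On $\{r\le\sqrt\lambda\}$, $W$ is constant up to a factor $1+o(1)$, and $G$ is nonincreasing. On $\{r\ge\sqrt\lambda\}$, $r^nG$ is constant up to such a factor by (E2), and $r^nW$ obeys \eqref{rad}. Hence $Z(x)\le e^{\omega+o(1)}Z(x')$ for $|x|\le|x'|$, against \eqref{Z}.

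For type $-$, the inequality $W(x)>G$ forces $\theta\to-\infty$, and so $\lambda\to\infty$. On $\{r\le\sqrt\lambda\}$, $G$ is almost constant and $W$ obeys \eqref{rad}. On $\{r\ge\sqrt\lambda\}$, $r^nW$ is almost constant and $r^nG$ is nondecreasing. Hence $Z(x)\le e^{\omega+o(1)}Z(x')$ for $|x|\ge|x'|$, again against \eqref{Z}.

(ii) {\sl Choice of $\ve$.} Fix such an $a_0$, and choose $\theta_1$ with $G(\cdot,\theta_1)\le W(\cdot,t_1)$. We now modify $\ve$, and with it $a$, for $\theta<\theta_1$ only. For any admissible modification,
$$
G(r,\theta)\le e^{(\theta-\theta_1)/2}W(x,t_1)\le Ce^{(\theta-\theta_1)/2}(1+r)^{-n}\qquad\mbox{for }\theta\le\theta_1 .
$$
So no crossing is created at time $t_1$. If $W(x,t)\le G(|x|,\theta)$ with $\theta\le\theta_1$, then \eqref{low} gives $\omega(t)\le C_3e^{\delta^2(\theta-\theta_1)/2}$, and $C_3$ does not depend on the modification. We can therefore choose $\ve$ integrable at $-\infty$, and tending to zero there, so that \eqref{act} holds.

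By Proposition \ref{prop.cross}, there is no crossing of the given type for $t\ge t_1$. Note that $a(-\infty)$ is finite.

(iii) Define $\Theta(x,t)$ by $W=F(|x|,\Theta)$. It is bounded above, since $W$ decreases in time. In this range of $\theta$, the constructions for both signs satisfy $|\log(G_\pm/F)|<C_4$.

Suppose that $\Theta(x,t)>\Theta(x',t)+2C_4$. Since $b\ge1$, the midpoint $\theta$ of these two values gives a crossing for both constructions. One of them is of the forbidden type. So the oscillation of $\Theta(\cdot,t)$ is at most $2C_4$.

As $W$ and $W_*$ vanish at the same time, comparison gives $\inf_x\Theta\le\log|t|\le\sup_x\Theta$. Hence $W\approx W_*$. The bounds for $v$ follow from \eqref{bc}. \qed

\section{Asymptotic behaviour}\label{sec.ab}

For $A>0$ define $\Theta_A$ by $W=AF(|x|,\Theta_A)$. We measure its lack of radial monotonicity by
$$
D(A,t)=\sup_{\theta\in\re,\ |x|\le|x'|}\ \min\Big\{\log\frac{W(x,t)}{AF(|x|,\theta)},\ \log\frac{AF(|x'|,\theta)}{W(x',t)}\Big\}\ge0 .
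$$
Thus $D=0$ exactly when $\Theta_A(x)\le\Theta_A(x')$ for all $|x|\le|x'|$. By Theorem \ref{thm.ghp}, $|\Theta_A-\log|t||<C_0$, locally uniformly in $A$, and only these values of $\theta$ matter.

The function $D$ is nondecreasing in $A$. Indeed, let $A'<A$ and $A'F(r,\theta')=AF(r,\theta)$. Then $\theta'>\theta$, and since $b$ decreases in $r$, we have $A'F(r',\theta')\le AF(r',\theta)$ for $r'\ge r$.

Let $\cA=\{A>0:\ D(A,t)\to0\mbox{ as }t\to0\}$.

\begin{lemma}\label{lem.stab}
The set $\cA$ is not empty. If $\liminf_{t\to0}D(A,t)<\eta\le\ve_0/4$, then $\cA$ contains a number $A'\ge Ae^{-C\eta}$, where $C$ is locally uniform in $A$.
\end{lemma}

\pf Suppose that there is no crossing of type $+$ for $t$ near $0$, that $\ve(-\infty)=0$, and that $a(-\infty)$ is finite. Then $A'=e^{a(-\infty)}$ belongs to $\cA$, because $G_\pm/(A'F)\to1$ uniformly as $\theta\to-\infty$. The previous proof thus shows that $\cA\ne\emptyset$.

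For the second assertion, take $t_1$ close to $0$ with $D(A,t_1)<\eta$. Put $\theta_1=\log|t_1|$ and
$$
\ve(\theta)=\frac{4\eta}{1+e^{-\delta(\theta-\theta_1+C_0)}},\qquad a'=\Lambda\ve,\qquad a(\theta_1+C_0)=\log A .
$$
A crossing of type $+$ at $t_1$ would have $|\theta-\theta_1|\le C_0$, where $\ve\ge2\eta$ and $e^a\le A$. It would give $D(A,t_1)\ge D(e^{a(\theta)},t_1)\ge\eta$, so there is none.

If $W(x,t)\le G(|x|,\theta)$ with $t\ge t_1$, then $\theta\ge\log|t|-C_0$. So $\ve(\theta)\ge2\eta|t/t_1|^\delta\ge\omega(t)$, provided $|t_1|$ is small. Proposition \ref{prop.cross} applies, and $a(-\infty)\ge\log A-C\eta$. \qed

\begin{theorem}\label{thm.conv}
There is $A_*>0$ such that $W/W_*^{A_*}\to1$ uniformly in $\ren$ as $t\to0$.
\end{theorem}

\pf (i) {\sl Limit solutions.} Let $A_*=\sup\cA$, and let $t_j\to0$. We rescale $W$ and $W_*$ by \eqref{scal}, with $\tau=|t_j|$ and $\rho=\lambda(t_j)$. By Theorem \ref{thm.ghp} and Lemma \ref{lem.est}, a subsequence converges to solutions $\wW$ and $\wW_*\in\cE$ on $(-\infty,0)$. By \eqref{rad}, $\wW$ is radial. We mark with a tilde the objects defined from this pair.

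The convergence is uniform in relative error, so $D(A,|t_j|t)\to\widetilde D(A,t)$. Hence $\widetilde\Theta_A$ is nondecreasing in $r$ for all $A\in\cA$ and all $t<0$.

It follows that $A_*<\infty$. Indeed, at $t=-1$ and for $r\ge1$ we have $\wW(r)/\wW(1)\ge\widetilde F(r,\theta)/\widetilde F(1,\theta)$, with $\theta=\widetilde\Theta_A(1)$. If $A\to\infty$, the right-hand side tends to 1 by (E2), which is impossible since $\wW$ vanishes at infinity.

By continuity, $\Theta:=\widetilde\Theta_{A_*}$ is nondecreasing in $r$ at all times.

(ii) {\sl There is a contact point.} Suppose that $\Theta(\cdot,-1)$ is strictly increasing. We claim that
\begin{equation}\label{oz}
\widetilde D(A_*e^\zeta,-1)=o(\zeta)\qquad\mbox{as }\zeta\to0^+ .
\end{equation}
Let $r\le r'$ and $\theta$ give a value $\eta>0$ to the minimum in the definition of $\widetilde D$. Then
$$
\int_\theta^{\Theta(r)}\widetilde b(r,\theta')\,d\theta'\ge\zeta+\eta,\qquad \int_\theta^{\Theta(r')}\widetilde b(r',\theta')\,d\theta'\le\zeta-\eta .
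$$
So $\theta<\Theta(r)\le\Theta(r')\le\theta+\zeta$, and
$$
2\eta\le\zeta\sup_{\theta\le\theta'\le\theta+\zeta}\big(\widetilde b(r,\theta')-\widetilde b(r',\theta')\big).
$$
Now $\Theta(\cdot,-1)$ is a homeomorphism of $[0,\infty]$ onto a compact interval. So $r$ and $r'$ approach each other in $[0,\infty]$ as $\zeta\to0$. By (E3), the last supremum tends to zero. This proves \eqref{oz}.

Lemma \ref{lem.stab}, with $A=A_*e^\zeta$ and $\zeta$ small, now gives an element of $\cA$ larger than $A_*$. This is absurd. Hence $\Theta_r(r_0,-1)=0$ for some $r_0>0$.

(iii) {\sl Strictness.} As $\Theta_r\ge0$ at all times, also $\partial_t\Theta_r(r_0,-1)=0$. Equation \eqref{dual} reads
$$
-\Theta_t=A_*^{m-1}e^{-\Theta}\Big(\frac{L\wW}{A_*(L\widetilde F)(r,\Theta)}\Big)^m .
$$
Let $\theta_0=\Theta(r_0,-1)$ and $g=\wW(\cdot,-1)-A_*\widetilde F(\cdot,\theta_0)$. Differentiating the equation in $r$, we find that $Lg/L\widetilde F(\cdot,\theta_0)$ has zero derivative at $r_0$. By Lemma \ref{lem.strict}, $g\equiv0$.

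So $\wW(\cdot,-1)$ is a time slice of $\wW_*^{A_*}$. Both solutions vanish at $t=0$, so by comparison it is the slice $t=-1$. Since the sequence $t_j$ was arbitrary, the theorem follows. \qed

\section{Existence and uniqueness of the self-similar solution}\label{sec.sss}

We now prove Theorems \ref{thm.sss} and \ref{thm.ab}. Following the plan of \cite{V21}, we compare an orbit with its own translates, here in the variable $\log r$.

\medskip
\noindent (i) {\sl Existence.} Fix an element of $\cE$. Its dilations by \eqref{scal}, with $\tau=1$, have data of class \eqref{data} at $t=-1$. By Lemma \ref{lem.comp} they are the corresponding semigroup solutions, so Theorem \ref{thm.conv} applies to each of them. Let $W_*\in\cE$ be a limit of rescalings of the fixed element along a sequence $t_j\to0$. Then for every $\rho>0$ there is $A(\rho)$ with
\begin{equation}\label{self}
\rho^\gamma W_*(\rho r,t)=A(\rho)\,W_*\big(r,A(\rho)^{m-1}t\big)\qquad\mbox{for all } r\ge0,\ t<0 .
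\end{equation}
In particular, $\lambda(t)/\rho=\lambda(A(\rho)^{m-1}t)$. By \eqref{lam}, $\lambda$ is an increasing homeomorphism of $(-\infty,0)$ onto $(0,\infty)$. So $A(\rho)^{m-1}$ is multiplicative and strictly increasing in $\rho$. It equals $\rho^{1/\beta}$ for some $\beta>0$. With $k=\gamma+1/((1-m)\beta)$, identity \eqref{self} becomes
$$
W_*(r,t)=|t|^{k\beta}\,W_*(r|t|^\beta,-1).
$$
Thus $U=LW_*$ has the form \eqref{sss}, with $\alpha=(k+2s)\beta$. The stated properties of $f$ follow from \eqref{slope} and \eqref{gl}.

Differentiating in $t$ gives $\beta(k-\sigma)h=|t|$, so $h\sigma_r=(k-\sigma)h_r$. By \eqref{kk}, $k_-\le k\le k_+$, which is \eqref{beta}.

\medskip
\noindent (ii) {\sl Convergence.} Let $u$ have data \eqref{data}. We apply Theorem \ref{thm.conv} with this $W_*$. By \eqref{self}, $W_*^{A_*}$ is the potential of some $U_\rho$. We have $IU_\rho\approx|t|\,U_\rho^m$ and $|\partial_t\log U_\rho|\le C/|t|$. Using \eqref{bc} with $t-t'=t''-t=\eta|t|$, we get
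$$
u^m/U_\rho^m=1+O(\eta)+o(1)/\eta\qquad\mbox{as } t\to0,
$$
uniformly in $x$. Since $\eta>0$ is arbitrary, Theorem \ref{thm.ab} follows.

\medskip
\noindent (iii) {\sl Uniqueness.} Apply Theorem \ref{thm.ab} to any other solution of the form \eqref{sss} whose profile satisfies \eqref{data}. Its values at $x=0$ show that it has the same $\alpha$, hence the same $\beta$. The supremum of its relative error with respect to $U_\rho$ is then independent of time, so it is zero. \qed

\section{Comments and extensions}\label{sec.comm}

\noindent$\bullet$ The range $0<m<m_s$ is not covered. We used $m>m_s$ for the sign in \eqref{contact}, and for the second inequality in \eqref{J}. The latter fails for a tail $r^{-(N-2s)/m}$ that decays faster than the kernel. The case $s=1$ suggests that $\beta<0$ in that range, so that solutions concentrate.

\smallskip
\noindent$\bullet$ We have not obtained a rate in Theorem \ref{thm.ab}. We expect a power of $T-t$.

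\smallskip
\noindent$\bullet$ The bounds \eqref{beta} are not claimed to be sharp. It would be interesting to know whether $\beta$ is monotone in $m$, and how it behaves as $m\to m_c$.

\smallskip
\noindent$\bullet$ Some decay of the data is necessary. Convergence in relative error forces the solution to have finite mass before extinction.

\noindent{\bf Keywords:} Fractional fast diffusion, extinction, anomalous exponents, self-similarity of the second kind, asymptotic behaviour.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} 35R11, 35K55, 35K67, 35C06, 35B40.

\end{document}
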